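\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\Rcal}{\mathcal{R}}

\newcounter{th}
\newtheorem{theorem}[th]{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thmtwo}{Theorem 2}
\newtheorem*{thmun}{Théorème 1}
\newtheorem*{thmdeux}{Théorème 2}

\title{A Rauzy fractal contained in no strip: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Andrieu proved that the Rauzy fractal of an Arnoux-Rauzy word can be unbounded in all directions of the plane. We give a short proof of this theorem: a bounded direction yields a nonzero summable solution of a scalar linear recurrence, and for generic partial quotients there is no such solution.
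\end{abstract}

\selectlanguage{french}

\begin{abstract}
Andrieu a montré que le fractal de Rauzy d'un mot d'Arnoux-Rauzy peut n'être contenu dans aucune bande du plan. Nous en donnons une preuve courte : une direction bornée fournit une solution sommable non nulle d'une récurrence linéaire scalaire, et une telle solution n'existe pas pour des quotients partiels génériques.
\end{abstract}

\section{Introduction}

Lisons un mot sturmien en faisant un pas vers la droite pour l'une des deux lettres, et un pas vers le haut pour l'autre. La \emph{ligne brisée} ainsi tracée longe une droite, dont la pente est déterminée par le développement en fraction continue qui engendre le mot. Arnoux et Rauzy \cite{AR91} ont défini une famille analogue de mots sur trois lettres. Leur ligne brisée vit dans $\R^3$ et possède encore une direction asymptotique. En la projetant sur un plan le long de cette direction, puis en prenant l'adhérence, on obtient le \emph{fractal de Rauzy} du mot.

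L'analogie a ses limites. Cassaigne, Ferenczi et Zamboni \cite{CFZ00} ont découvert que cet ensemble n'est pas toujours borné. Il restait possible qu'il tienne toujours entre deux droites parallèles, ce qu'Andrieu \cite{And21} a réfuté en 2021.

\begin{thmun}[Andrieu]
Pour un certain mot d'Arnoux-Rauzy, aucune bande du plan ne contient le fractal de Rauzy.
\end{thmun}

La preuve d'origine réalise chaque vecteur de $\Z^3$ comme différence de deux facteurs abélianisés, en explorant un graphe infini. Nous étudions plutôt les formes linéaires bornées sur la ligne brisée. Chacune fournit une solution sommable d'une récurrence dont les coefficients sont les inverses des quotients partiels. Cette récurrence garde un sens lorsque des quotients partiels sont infinis, et se résout à la main pour la suite $\dots,7,5,3,2,\infty,\infty,\dots$ Le théorème de Baire permet alors de conclure.

L'énoncé d'Andrieu sur les facteurs devient une conséquence.

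\begin{thmdeux}[Andrieu]
On peut choisir ce mot de sorte que tout vecteur de $\Z^3$ soit la différence de deux de ses facteurs abélianisés.
\end{thmdeux}

\selectlanguage{english}

\section{Introduction (short English version)}

The broken line of a Sturmian word stays close to a straight line. Cassaigne, Ferenczi and Zamboni \cite{CFZ00} found that this can fail for the ternary words of Arnoux and Rauzy \cite{AR91}. Andrieu \cite{And21} then showed that the broken line need not even stay close to a plane.

\begin{thmone}[Andrieu]
For some Arnoux-Rauzy word, the Rauzy fractal is unbounded in all directions: no strip of the plane contains it.
\end{thmone}

The proof in \cite{And21} follows pairs of factors through the substitutions, as in \cite{CFZ00,BCS13}. This leads to a graph on $\Z^3$, with fifteen edges leaving each vertex, and the main task is to reach every vertex from the origin. The thesis \cite{AndThesis} extends the method to other families of words, which we do not consider here.

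Our proof needs neither pairs of factors nor the graph. A linear form bounded on the broken line gives a summable solution of a scalar recurrence, whose coefficients are the inverses of the partial quotients. The recurrence still makes sense when some partial quotients are infinite, and it can be solved by hand for the sequence $\dots,7,5,3,2,\infty,\infty,\dots$ This one computation and Baire's theorem suffice. The word is thus obtained as a generic member of a family, whereas \cite{And21} builds one from an enumeration of $\Z^3$.

Several ingredients are borrowed. The words we use are the regular episturmian words of Glen \cite{Gle07} and Peltom\"aki \cite{Pel24}. Formula \eqref{eqwords} and the products of Lemma \ref{lemprefix} belong to their Ostrowski-type numeration (see \cite{JP04,Pel24}); we reprove what we need. Large partial quotients are the source of the irregular behaviour in \cite{CFZ00,CFM08}, and runs of successive odd lengths already occur in \cite{And21}, where they serve to reach the vertices $(a,-a,-a)$.

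In the last section, which is not needed for Theorem 1, a rounding argument recovers the statement that \cite{And21} takes as its intermediate step.

\begin{thmtwo}[Andrieu]
The word in Theorem 1 can be chosen so that every vector of $\Z^3$ is the difference of two of its abelianized factors.
\end{thmtwo}

\section{Preliminaries}

We work with words over $A=\{1,2,3\}$. The \emph{abelianized vector} $\ab(u)\in\Z^3$ of a finite word $u$ lists how many times each letter occurs in $u$. The \emph{broken line} of an infinite word is the set of abelianized vectors of its finite prefixes.

For $i\in A$, the substitution $\sigma_i$ fixes the letter $i$ and sends each other letter $j$ to $ij$. If each of the three substitutions occurs infinitely often in a sequence $(s_k)_{k\geq 0}$, the words $s_0\circ\dots\circ s_k(1)$ converge to an infinite word $w$, the \emph{standard Arnoux-Rauzy word} directed by $(s_k)$. Passing to the limit also shows that $w$ is the image under $s_0\circ\dots\circ s_k$ of an infinite word, for every $k$.

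Such a word has a vector $f_w$ of letter frequencies. Let $\pi_w$ be the projection along $f_w$ onto the plane $\Delta_0$ of vectors with zero sum. The \emph{Rauzy fractal} $\Rcal_w$ is the closure of the image of the broken line under $\pi_w$. It is \emph{unbounded in all directions} if it does not lie between two parallel lines, that is, if no nonzero linear form on $\Delta_0$ is bounded on it.

\medskip

From now on, letters are read modulo $3$: the letter $4$ is the letter $1$, $\sigma_4=\sigma_1$, and so on. Given positive integers $n=(n_r)_{r\geq1}$, called \emph{partial quotients}, let $w(n)$ be the standard Arnoux-Rauzy word directed by
\[
\sigma_1^{n_1}\,\sigma_2^{n_2}\,\sigma_3^{n_3}\,\sigma_1^{n_4}\,\sigma_2^{n_5}\cdots
\]
Put $\varphi_0=\mathrm{id}$ and, for $r\geq1$,
\[
\varphi_r=\varphi_{r-1}\circ\sigma_r^{n_r},\qquad W_r=\varphi_{r-1}(r),\qquad V_r=\ab(W_r).
\]
We have $\varphi_r(r)=W_r$, and $\varphi_r(j)=W_r^{n_r}\varphi_{r-1}(j)$ for the two other letters $j$. Hence
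\begin{equation}\label{eqwords}
W_1=1,\quad W_2=W_1^{n_1}2,\quad W_3=W_2^{n_2}W_1^{n_1}3,\quad
W_{r+3}=W_{r+2}^{n_{r+2}}\,W_{r+1}^{n_{r+1}}\,W_r .
\end{equation}
In particular, $(V_1,V_2,V_3)$ is a basis of $\Z^3$. Moreover, if $\ell$ is a linear form on $\R^3$ and $t_r=1/n_r$, then the numbers $z_r=n_r\,\ell(V_r)$ satisfy
\begin{equation}\label{eqrec}
z_{r+1}+z_{r+2}=t_{r+3}\,z_{r+3}-t_r\,z_r\qquad\text{for all } r\geq1. \tag{$E_t$}
\end{equation}

\section{Results}

We consider \eqref{eqrec} for all sequences $t=(t_r)_{r\geq1}$ with values in the compact set $T=\{1,\frac12,\frac13,\dots\}\cup\{0\}$; the value $0$ stands for an infinite partial quotient. For a real sequence $z$, write
\[
\|z\|=\sum_{r\geq1}|z_r|\qquad\text{and}\qquad \mu(z)=\max(|z_1|,|z_2|,|z_3|).
\]

\begin{lemma}\label{lemstair}
Let $n_1,\dots,n_m$ be positive integers, let $R\geq2$ be an integer, and let
\[
t=\Big(\frac1{n_1},\dots,\frac1{n_m},\ \frac1{2R+1},\frac1{2R-1},\dots,\frac15,\frac13,\frac12,\ 0,0,0,\dots\Big).
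\]
Every summable solution $z$ of \eqref{eqrec} satisfies
\[
\mu(z)\leq \frac{2\cdot3^m\,n_1\cdots n_m}{R}\,\|z\|.
\]
\end{lemma}

\begin{proof}
See Section \ref{secproof}.
\end{proof}

\begin{proposition}\label{propbaire}
There are positive integers $(n_r)_{r\geq1}$ such that, for $t_r=1/n_r$, every summable solution of \eqref{eqrec} has $z_1=z_2=z_3=0$.
\end{proposition}

\begin{proof}
Let $X$ be the compact metrizable space of sequences with values in $T$, with the product topology. For $k\geq1$, let $F_k$ be the set of $t\in X$ for which \eqref{eqrec} has a solution with $\|z\|\leq1$ and $\mu(z)\geq1/k$.

The set $F_k$ is closed. Indeed, the sequences with $\|z\|\leq1$ form a compact set for coordinatewise convergence, and the conditions \eqref{eqrec} and $\mu(z)\geq 1/k$ are closed in the pair $(t,z)$.

The set $F_k$ has empty interior. Indeed, a nonempty open subset of $X$ contains all the sequences that begin with some block $1/n_1,\dots,1/n_m$. Among them is the sequence of Lemma \ref{lemstair}, which lies outside $F_k$ when $R>2k\cdot3^m n_1\cdots n_m$.

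The sets $\{t\in X : t_r=0\}$ are also closed with empty interior. By Baire's theorem, some $t\in X$ avoids all of them and all the $F_k$. Its terms have the form $1/n_r$. If \eqref{eqrec} had a summable solution with $\mu(z)>0$, dividing it by $\|z\|$ would show that $t\in F_k$ for large $k$.
\end{proof}

We fix such a sequence $n$ and set $w_\infty=w(n)$. To return to the geometry, we only need a supply of points on the broken line.

\begin{lemma}\label{lemprefix}
For all integers $c_1,\dots,c_N$ with $0\leq c_r\leq n_r$, the word $W_N^{c_N}\cdots W_1^{c_1}$ is a prefix of $w(n)$.
\end{lemma}

\begin{proof}
We show by induction on $N$ that it is a prefix of $\varphi_N(v)$ for every infinite word $v$. The case $N=0$ is trivial. The substitution $\sigma_N$ fixes the letter $N$, and the image of every letter begins with $N$. So $\sigma_N^{n_N}(v)$ begins with $n_N$ copies of this letter. Let $v'$ be what remains after deleting $c_N$ of them. Then $\varphi_N(v)=W_N^{c_N}\varphi_{N-1}(v')$, and the induction hypothesis applies to $v'$.
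\end{proof}

\begin{proposition}\label{propgeom}
No nonzero linear form on $\R^3$ is bounded on the broken line of $w_\infty$.
\end{proposition}

\begin{proof}
Suppose that $|\ell|\leq C$ on the broken line, and let $z_r=n_r\,\ell(V_r)$. Taking $c_r\in\{0,n_r\}$ in Lemma \ref{lemprefix} gives $|\sum_{r\in I}z_r|\leq C$ for every finite set $I$ of indices. Applying this separately to the positive and to the negative terms, we get $\|z\|\leq2C$. By Proposition \ref{propbaire}, $\ell$ vanishes on the basis $(V_1,V_2,V_3)$, so $\ell=0$.
\end{proof}

\begin{theorem}\label{thmain}
The Rauzy fractal of the Arnoux-Rauzy word $w_\infty$ is unbounded in all directions of the plane.
\end{theorem}

\begin{proof}
If a nonzero linear form $g$ on $\Delta_0$ were bounded on $\Rcal_{w_\infty}$, the nonzero form $g\circ\pi_{w_\infty}$ would be bounded on the broken line, contrary to Proposition \ref{propgeom}.
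\end{proof}

\section{Proof of Lemma \ref{lemstair}}\label{secproof}

Let $p=m+R+1$ be the index of the last nonzero term of $t$, and write $n_r=1/t_r$ for all $r\leq p$. Put $x_r=t_rz_r$, so that $x_r=0$ for $r>p$. We read \eqref{eqrec} from right to left:
\begin{equation}\label{eqback}
x_r=x_{r+3}-z_{r+1}-z_{r+2}.
\end{equation}

For $r>p$, this says that $z_{r+1}=-z_{r+2}$. Since $z$ is summable, $z_r=0$ for all $r\geq p+2$. The solution is therefore determined by the single number $c=-z_{p+1}$. Using \eqref{eqback} for $r=p$, $p-1$, $p-2,\dots$, we fill in the following table from the right.
\[
\begin{array}{c|ccccccccc}
r   & \cdots & p-4 & p-3 & p-2 & p-1 & p & p+1 & p+2 & p+3\\ \hline
n_r & \cdots & 9 & 7 & 5 & 3 & 2 & \infty & \infty & \infty\\
x_r & \cdots & c & -c & c & -c & c & 0 & 0 & 0\\
z_r & \cdots & 9c & -7c & 5c & -3c & 2c & -c & 0 & 0
\end{array}
\]
The alternation of $x_r$ continues down to $r=m+1$. Indeed, if $m<r\leq p-3$ and $x_{r+1}=-x_{r+2}=x_{r+3}$, then $n_{r+1}=n_{r+2}+2$ and \eqref{eqback} gives
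\[
x_r=(1-n_{r+1}+n_{r+2})\,x_{r+1}=-x_{r+1}.
\]
Thus $|z_r|=n_r|c|$ for $m<r\leq p$. It follows that $\|z\|\geq(3+5+\dots+(2R+1))\,|c|=R(R+2)\,|c|$, and so
\[
\max(|z_{m+1}|,|z_{m+2}|,|z_{m+3}|)\leq(2R+1)\,|c|\leq\frac2R\,\|z\|.
\]
Finally, for $r\leq m$, \eqref{eqback} gives $|z_r|\leq3n_r\max(|z_{r+1}|,|z_{r+2}|,|z_{r+3}|)$. Applying this for $r=m,\dots,1$ proves the lemma. \qed

\section{The differences of abelianized factors of $w_\infty$ fill $\Z^3$}

Theorem \ref{thmain} is now proved. We end by showing that the same word has the property from which \cite{And21} deduces it.

\begin{theorem}\label{thdiff}
Every $d\in\Z^3$ equals $\ab(u)-\ab(v)$ for some factors $u$ and $v$ of $w_\infty$.
\end{theorem}

\begin{proof}
The finite sums $\sum\theta_rV_r$ with real coefficients $|\theta_r|<n_r$ form a convex set. If it were not all of $\R^3$, some linear form $\ell\neq0$ would be bounded above on it. Taking $\theta_r=\pm n_r/2$ would then give $\sum n_r|\ell(V_r)|<\infty$, which Proposition \ref{propbaire} forbids. So $d=\sum\theta_rV_r$ with $|\theta_r|<n_r$. We also have $d=\sum a_rV_r$ with integers $a_r$ that vanish for $r>3$.

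Every linear relation between finitely many $V_r$ is a combination of the relations
\[
V_{s+3}-n_{s+2}V_{s+2}-n_{s+1}V_{s+1}-V_s=0\qquad(s\geq1),
\]
as one sees by eliminating the largest index until only $V_1,V_2,V_3$ remain. Hence there are real numbers $\lambda_s$, zero for $s\leq0$ and for large $s$, such that
\[
\theta_r=a_r+\lambda_{r-3}-n_r(\lambda_{r-2}+\lambda_{r-1})-\lambda_r\qquad(r\geq1).
\]
Replace each $\lambda_s$ by a nearest integer. The right-hand side becomes an integer $c_r$ with $|c_r-\theta_r|\leq n_r+1$, so $|c_r|\leq2n_r$, and we still have $d=\sum c_rV_r$.

Write $c_r=(\alpha_r-\beta_r)-(\gamma_r-\delta_r)$ with four integers between $0$ and $n_r$, all zero when $c_r=0$. By Lemma \ref{lemprefix}, these four digit sequences define prefixes $P_\alpha,P_\beta,P_\gamma,P_\delta$ of $w_\infty$. By \eqref{eqwords}, the length of $W_N$ tends to infinity. Choose $N$ such that $c_N=0$ and $W_N$ is longer than $P_\beta$ and $P_\delta$, and change both $\alpha_N$ and $\gamma_N$ to $1$. Now $P_\alpha=P_\beta u$ and $P_\gamma=P_\delta v$ for some factors $u$ and $v$, and $\ab(u)-\ab(v)=\sum c_rV_r=d$.
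\end{proof}

\end{document}
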